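\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\def\qed{\rule{2mm}{2mm}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Fa}{\mathrm{FDR}^{\mathrm{arb}}}
\newcommand{\Fp}{\mathrm{FDR}^{\mathrm{prds}}}
\newcommand{\Fe}{\mathrm{FDR}^{\mathrm{ev}}}
\newcommand{\Wa}{\mathrm{FWER}^{\mathrm{arb}}}
\newcommand{\Wp}{\mathrm{FWER}^{\mathrm{prds}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Value of Positive Regression Dependence in the Control of the False Discovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive regression dependence on a subset (PRDS) is the standard assumption for controlling the false discovery rate (FDR) with $m$ dependent tests. Compared with arbitrary dependence, it saves a factor of about $\log m$ for the Benjamini--Hochberg procedure and nothing for the conventional fixed sequence procedure. We determine how much it can save in general. Consider any monotone procedure whose decisions rest only on the $p$-values it rejects. If it controls the FDR at level $\alpha$ under PRDS, then it does so at level $C_m\alpha$ under arbitrary dependence, where $C_m=\log m+\log\log m+O(1)$. The same holds for the familywise error rate of every monotone procedure. The bound holds for each configuration of true nulls, and in this form both leading terms are sharp. A randomized version covers all procedures and all bounded losses. We also prove that FDR control under PRDS implies FDR control for arbitrarily dependent $e$-values, up to a factor $e$. For step-up, fixed sequence and other threshold procedures with critical values proportional to $\alpha$, the two guarantees are exactly equivalent, and we give a necessary and sufficient condition for them. By contrast, positive association saves at most a constant factor, while total positivity can save a power of $m$.
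\end{abstract}

\noindent AMS subject classifications: Primary 62J15; secondary 60E15.

\noindent KEY WORDS: Arbitrary dependence, $e$-values, false discovery rate, fixed sequence, multiple testing, Poisson process, PRDS property.

\section{Introduction}

The test statistics in a multiple testing problem are seldom independent, and their joint distribution is seldom known. An analyst who wants to control the false discovery rate (FDR) must then either allow arbitrary dependence or make a qualitative assumption. The usual assumption is positive regression dependence on a subset (PRDS). Benjamini and Yekutieli (2001) proved that the BH procedure of Benjamini and Hochberg (1995) is valid under PRDS, and that it is valid under arbitrary dependence once its level is divided by $h_m=\sum_{j=1}^m1/j$. This factor cannot be reduced (Hommel, 1983; Guo and Rao, 2008).

Many later methods have come in such pairs, with one version for PRDS and a corrected version for arbitrary dependence. Examples include weighted and grouped procedures (Blanchard and Roquain, 2008; Ramdas et al., 2019a), procedures on graphs (Ramdas et al., 2019b), the online procedure LOND (Javanmard and Montanari, 2015; Zrnic et al., 2021) and the fallback procedures of Grandhi et al.\ (2026). Lynch et al.\ (2017) found different behavior in fixed sequence testing: their procedure is valid under arbitrary dependence, and PRDS does not allow any of its critical constants to be raised. There is also a recurring parallel with $e$-values. Both BH and LOND remain valid, with no correction, when applied to reciprocals of arbitrarily dependent $e$-values (Wang and Ramdas, 2022; Xu and Ramdas, 2024).

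These results treat one procedure, or one method of proof, at a time. The same is true of the logarithmic prices of validity found for several combination tests by Chen et al.\ (2023). They leave open whether some other procedure could gain far more from PRDS. The question is not idle, since BH itself can be uniformly improved under PRDS (Goeman, 2026; Ramdas, 2026). The $e$-closure principle of Xu et al.\ (2025) reduces FDR control in any model to finding $e$-values for intersection hypotheses in that model, but it does not say how large these can be under PRDS.

Our objective is to settle the question for all procedures at once. We first show that a correction of Benjamini--Yekutieli type is universal. For a broad class of procedures, the worst FDR under arbitrary dependence is at most $\log m+\log\log m+O(1)$ times the worst FDR under PRDS. We use only the fact that the procedure is valid under PRDS, and nothing about how that fact was proved. The term $\log\log m$ is needed: there are global tests that gain more from PRDS than the Simes test does.

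We next explain the two other observations above. Validity under PRDS forces validity for $e$-values up to a constant factor. For procedures defined by critical values proportional to the level, the two properties are equivalent to each other and to an explicit system of linear inequalities. It follows that PRDS is of no help to such a procedure if each hypothesis has a single critical value. This extends the finding of Lynch et al.\ (2017) to any number of acceptances and to any hierarchical structure.

The main tool is a construction that places a rescaled copy of an arbitrary distribution inside a PRDS distribution with uniform null marginals. It adapts the Poisson representation of max-stable laws (de Haan, 1984). Conditional distributions of such Poisson extremes were computed by Dombry and Eyi-Minko (2013), and regression dependence of bivariate extreme value laws is due to Garralda Guillem (2000). Our truncation of $1/p$ is related to the analysis of the harmonic mean by Vovk and Wang (2020).

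Section 2 contains the definitions. The universal correction is proved in Section 3, and the equivalence with $e$-values in Section 4. Section 5 treats procedures with no structure at all, and Section 6 treats other dependence conditions. Section 7 contains concluding remarks. The construction and two lower bounds are proved in the Appendix.

\section{Preliminaries}

Let $H_1,\dots,H_m$ be null hypotheses with $p$-values $P=(P_1,\dots,P_m)$, and let $I_0$ index the true ones. A procedure is a measurable map $D$ from $[0,1]^m$ to subsets of $\{1,\dots,m\}$. The false discovery proportion of a rejection set $R$ is $\FDP(R)=|R\cap I_0|/\max(|R|,1)$. The FDR of $D$ is $\E\,\FDP(D(P))$, and its familywise error rate (FWER) is $\Pr(D(P)\cap I_0\ne\emptyset)$. We always assume that
\begin{equation}\label{super}
\Pr(P_i\le t)\le t\qquad\text{for all }t\in[0,1],\ i\in I_0.
\end{equation}
Inequalities, minima $\wedge$ and maxima $\vee$ of vectors are coordinatewise. We put $1/\infty=0$ and $0/0=0$.

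\begin{definition}\emph{(PRDS)}
The vector $P$ is PRDS if, for each $i\in I_0$ and each increasing measurable set $A$, the function $t\mapsto\Pr(P\in A\mid P_i=t)$ has a non-decreasing version.
\end{definition}

For a fixed $I_0$, we compare three suprema of the FDR of $D$.
\begin{itemize}
\item $\Fa(D)$ is taken over all distributions satisfying (\ref{super}).
\item $\Fp(D)$ is taken over PRDS distributions whose null $p$-values are exactly uniform.
\item $\Fe(D)$ is taken over vectors $P_i=\min(1,1/E_i)$, where the $E_i\in[0,\infty]$ are arbitrarily dependent $e$-values, that is, $\E E_i\le1$ for $i\in I_0$.
\end{itemize}
We define $\Wa$ and $\Wp$ likewise. Requiring exact uniformity in $\Fp$ only strengthens our bounds in terms of it. Our inequalities hold for every $I_0$, so statements about strong control follow by maximizing over $I_0$.

\begin{definition}\emph{(Monotone and self-contained procedures)}
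A procedure $D$ is monotone if $p'\le p$ implies $D(p')\supseteq D(p)$. It is self-contained if it is monotone, never rejects a hypothesis with $p$-value $1$, and gives the same result when the $p$-values of all accepted hypotheses are replaced by $1$.
\end{definition}

\begin{definition}\emph{(Threshold procedure)}
Let $t_i(R)\in[0,1)$ be critical values that are non-decreasing in the set $R$. Call $R$ attainable if $t_i(R)>0$ for all $i\in R$, and self-consistent at $p$ if in addition $p_i\le t_i(R)$ for all $i\in R$. The threshold procedure rejects the largest self-consistent set.
\end{definition}

The largest set exists because a union of self-consistent sets is self-consistent. Every threshold procedure is self-contained. If $R$ is attainable, then the procedure rejects exactly $R$ at the point with coordinates $t_i(R)$ on $R$ and $1$ elsewhere.

The following are threshold procedures whenever their critical values are below one. A step-up procedure has $t_i(R)=\alpha_{|R|}$. The fixed sequence method that stops on the $k$th acceptance has $t_i(R)=\alpha_i$ if fewer than $k$ of the indices $1,\dots,i-1$ lie outside $R$, and $t_i(R)=0$ otherwise. More generally, the class contains every sequential rule whose testing level is a non-decreasing function of the set of earlier rejections, such as LOND and fallback procedures. Step-down procedures with non-decreasing constants below one are self-contained, although they are not in general threshold procedures.

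We use one known inequality for PRDS vectors (Blanchard and Roquain, 2008; Ramdas et al., 2019a, Lemma 1). If $P$ is PRDS and satisfies (\ref{super}), and $T:[0,1]^m\to[0,\infty)$ is non-increasing, then
\begin{equation}\label{BR}
\E\left(\frac{\ind{P_i\le T(P)}}{T(P)}\right)\le1,\qquad i\in I_0.
\end{equation}

\section{A Universal Correction for Arbitrary Dependence}

Define
\[
C_m=\inf_{K>m}\frac{L\,e^{1/L}}{1-m/K},\qquad\text{where }L=\log(1+K).
\]
The choice $K=m\log m$ shows that $C_m\le\log m+\log\log m+2+o(1)$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Every self-contained procedure satisfies
\[
\Fa(D)\le C_m\,\Fp(D),
\]
and every monotone procedure satisfies $\Wa(D)\le C_m\,\Wp(D)$.
\item[(ii)] For every $\varepsilon>0$ and all large $m$, both inequalities fail if $C_m$ is replaced by $\log m+(1-\varepsilon)\log\log m$. They fail already for a threshold procedure under the global null.
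\end{itemize}
\end{theorem}

The proof rests on the following lemma, which is proved in the Appendix. Let $g(x)=1-e^{-x}$, applied coordinatewise, so that $g(x)\le x$ and $g(\infty)=1$.

\begin{lemma}\label{embed}
Let $\mu$ be a measure on $[0,\infty]^m$ of total mass $\lambda<\infty$, with $\int\xi_i^{-1}\mu(d\xi)\le1$ for all $i\in I_0$. Put
\[
d_i(t)=\int\xi_i^{-1}\ind{\xi_i>t}\,\mu(d\xi).
\]
Let $W_1,\dots,W_m$ be independent with values in $[0,\infty]$, where $W_i$ has hazard rate $1-d_i(t)$ if $i\in I_0$, and any distribution otherwise. Then there is a PRDS vector $P^*$ with uniform null marginals such that, for every measurable $f\ge0$,
\begin{equation}\label{dom}
\E f(P^*)\ge e^{-\lambda}\int\!\!\int_0^1\E f\big(g(u\xi\wedge W)\big)\,du\,\mu(d\xi).
\end{equation}
\end{lemma}

Lowering $p$-values can reduce the false discovery proportion, because it can add true discoveries. The next lemma avoids this difficulty.

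\begin{lemma}\label{transfer}
Let $Q$ be any random vector in $[0,1]^m$, let $R=D(Q)$, and let $G\ge0$ be a random variable with mean $\lambda<\infty$.
\begin{itemize}
\item[(i)] If $D$ is self-contained and $\E(G\ind{i\in R}/Q_i)\le1$ for all $i\in I_0$, then
$\Fp(D)\ge e^{-\lambda}\,\E\big(G\,\FDP(R)\big)$.
\item[(ii)] If $D$ is monotone and $\E(G/Q_i)\le1$ for all $i\in I_0$, then
$\Wp(D)\ge e^{-\lambda}\,\E\big(G\ind{R\cap I_0\ne\emptyset}\big)$.
\end{itemize}
\end{lemma}

Proof. For (i), put $\xi_i=Q_i$ for $i\in R$ and $\xi_i=\infty$ otherwise. Apply Lemma \ref{embed} with $\mu(\cdot)=\E(G\ind{\xi\in\cdot})$, with $W_j=\infty$ for $j\notin I_0$, and with $f=\FDP\circ D$. The vector $p=g(u\xi\wedge W)$ has $p_i\le Q_i$ for $i\in R$. Since $D$ is self-contained, $D(p)\supseteq R$. Every false null outside $R$ has $p_j=1$ and is accepted. Hence $D(p)\setminus R\subseteq I_0$, so $\FDP(D(p))\ge\FDP(R)$, and (\ref{dom}) gives the result.

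For (ii), take $\xi=Q$, let $f$ be the indicator of a false rejection, and use $p\le Q$. \qed

\medskip
Proof of Theorem \ref{main}(i). Let $P$ satisfy (\ref{super}), let $R=D(P)$, and let $\beta=\E\,\FDP(R)$. On an enlarged probability space, the randomized probability integral transform provides uniform variables $U_i\le P_i$ for $i\in I_0$. Put $\pi_i=\Pr(i\in R)$. Since $|R\cap I_0|\le m\,\FDP(R)$, we have $\sum_{i\in I_0}\pi_i\le m\beta$. Fix $K>m$ and let
\[
A=\{U_i\ge\pi_i/K\text{ for all }i\in I_0\}.
\]
Then $\Pr(A^c)\le m\beta/K$. For $i\in I_0$ with $\pi_i>0$,
\begin{equation}\label{trunc}
\E\left(\frac{1_A\ind{i\in R}}{P_i}\right)
\le\E\left(\frac{\ind{i\in R,\ U_i\ge\pi_i/K}}{U_i}\right)
\le\int_{\pi_i/K}^{\pi_i/K+\pi_i}\frac{du}{u}=L.
\end{equation}
The second inequality holds because $1/u$ is decreasing and the event in the numerator has probability at most $\pi_i$. If $\pi_i=0$, the left side of (\ref{trunc}) is zero.

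Thus Lemma \ref{transfer}(i) applies with $Q=P$, $G=1_A/L$ and $\lambda\le1/L$. It gives
\[
\Fp(D)\ge\frac{e^{-1/L}}{L}\big(\beta-\Pr(A^c)\big)\ge\frac{e^{-1/L}}{L}\Big(1-\frac mK\Big)\beta,
\]
which proves the FDR bound.

For the FWER, let $B=\{R\cap I_0\ne\emptyset\}$ and take $\pi_i=\beta=\Pr(B)$ for all $i\in I_0$. Then (\ref{trunc}) holds with $B$ in place of $\{i\in R\}$, and we apply Lemma \ref{transfer}(ii) with $G=1_{A\cap B}/L$.

Part (ii) of the theorem is proved in the Appendix. \qed

\begin{remark}\rm
A self-contained procedure that controls the FDR at level $\alpha/C_m$ under PRDS therefore controls it at level $\alpha$ under arbitrary dependence. For the $m=7680$ genes analyzed by Lynch et al.\ (2017), the choice $K=13m$ gives $C_m<13.7$, against $h_m\approx9.5$. One may instead inflate the $p$-values. Taking $Q_i=\min(LP_i,1)$ and $G=1_A$ in the proof shows that $D(Q)$ has FDR at most $e(1-m/K)^{-1}\Fp(D)$ under arbitrary dependence.
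\end{remark}

\begin{remark}\rm
A global test is a procedure that rejects everything or nothing. Hence any non-decreasing function of $P$ that is a valid combined $p$-value under PRDS becomes valid under arbitrary dependence when multiplied by $C_m$. This extends Hommel's (1983) correction of the Simes test to all such combination rules. By part (ii), the factor $h_m$ would not suffice.
\end{remark}

\section{Equivalence of PRDS and $e$-Value Guarantees}

\subsection{Characterization of FDR control under PRDS}

The logarithm in Theorem \ref{main} comes only from (\ref{trunc}). It disappears if the reciprocals of the null $p$-values have mean at most one.

\begin{theorem}\label{evalue}
\begin{itemize}
\item[(i)] Every self-contained procedure satisfies $\Fe(D)\le e\,\Fp(D)$.
\item[(ii)] Every threshold procedure satisfies $\Fp(D)\le\Fe(D)$. Moreover, $\Fe(D)$ is the least value of $w_0+\sum_{i\in I_0}w_i$ over nonnegative weights such that
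\[
\FDP(R)\le w_0+\sum_{i\in R\cap I_0}\frac{w_i}{t_i(R)}\qquad\text{for every attainable }R.
\]
\end{itemize}
\end{theorem}

Proof. For (i), apply Lemma \ref{transfer}(i) with $Q_i=\min(1,1/E_i)$ and $G=1$. A rejected hypothesis has $Q_i<1$ and hence $1/Q_i=E_i$, so the condition of the lemma holds.

For (ii), consider the linear program that maximizes $\sum_Rx_R\,\FDP(R)$ over $x_R\ge0$, indexed by the attainable sets, subject to
\begin{equation}\label{LP}
\sum_Rx_R\le1,\qquad\sum_{R\ni i}\frac{x_R}{t_i(R)}\le1\quad(i\in I_0).
\end{equation}
For $e$-values, the vector $x_R=\Pr(D(P)=R)$ satisfies (\ref{LP}), because $E_i\ge1/t_i(R)$ whenever $i\in R=D(P)$. Conversely, let $x$ satisfy (\ref{LP}). Choose $R$ with probability $x_R$, taking $R=\emptyset$ with any remaining probability, and set $E_i=\ind{i\in R}/t_i(R)$. These are $e$-values, and the procedure rejects exactly $R$. So the value of the program is $\Fe(D)$, and linear programming duality gives the stated formula.

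Under PRDS, the vector $x_R=\Pr(D(P)=R)$ again satisfies (\ref{LP}), by (\ref{BR}) with the non-increasing function $T(p)=t_i(D(p))$. This holds for all PRDS vectors satisfying (\ref{super}), whether or not the nulls are exactly uniform. \qed

\medskip
Part (ii) uses the familiar observation that $\ind{i\in R}/t_i(R)$ is an $e$-value under PRDS; see Blanchard and Roquain (2008) and Li and Zhang (2025). The new direction is part (i). Its factor $e$ can be removed when the critical values are proportional to the level.

\begin{theorem}\label{exact}
Let $\tau_i(R)\ge0$ be non-decreasing in $R$. Let $D_\alpha$ be the threshold procedure with critical values $\alpha\tau_i(R)$, for those $\alpha\in(0,1)$ that keep all of them below one. The following are equivalent.
\begin{itemize}
\item[(a)] $\Fp(D_\alpha)\le\alpha$ for all such $\alpha$.
\item[(b)] $\Fe(D_\alpha)\le\alpha$ for all such $\alpha$.
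\item[(c)] There are weights $w_i\ge0$ with $\sum_{i\in I_0}w_i\le1$ such that
\[
\FDP(R)\le\sum_{i\in R\cap I_0}\frac{w_i}{\tau_i(R)}\qquad\text{for every attainable }R.
\]
\end{itemize}
If (c) fails, then $\Fp(D_\alpha)>\alpha$ for every sufficiently small $\alpha$.
\end{theorem}

Proof. Theorem \ref{evalue}(ii) shows that (c) implies (b) and that (b) implies (a).

Suppose that (c) fails. By linear programming duality there are $y_R\ge0$, indexed by the attainable sets that meet $I_0$, such that
\[
\sum_{R\ni i}\frac{y_R}{\tau_i(R)}\le1\quad(i\in I_0),\qquad\gamma=\sum_Ry_R\,\FDP(R)>1.
\]
Let $s=\sum_Ry_R$ and choose $R$ with probability $y_R/s$. Put $Q_i=\alpha\tau_i(R)$ on $R$ and $Q_i=1$ elsewhere, so that $D_\alpha(Q)=R$. Lemma \ref{transfer}(i) with the constant $G=\alpha s$ gives
\[
\Fp(D_\alpha)\ge e^{-\alpha s}\gamma\alpha,
\]
which exceeds $\alpha$ when $\alpha<(\log\gamma)/s$. \qed

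\medskip
Strong control is thus equivalent to (c) holding for every $I_0$, with weights that may depend on $I_0$. For BH one takes $w_i=1/m$. The conventional fixed sequence procedure of Lynch et al.\ (2017) has constants $m\alpha/(m-i+1)$, and one puts all the weight on the first true null.

\subsection{Fixed sequence procedures}

For a threshold procedure, let $a_{i1}<\dots<a_{in_i}$ be the values of $t_i(R)$ over the attainable sets containing $i$, and put $a_{i0}=0$. Define
\[
\kappa=\max\Big\{1,\ \max_i\sum_{j=1}^{n_i}\frac{a_{ij}-a_{i,j-1}}{a_{ij}}\Big\}.
\]
This measures how much the critical value of a single hypothesis can vary.

\begin{theorem}\label{fixed}
Every threshold procedure satisfies $\Fa(D)\le\kappa\,\Fe(D)\le e\kappa\,\Fp(D)$. If the conditions of Theorem \ref{exact} hold, then $\Fa(D_\alpha)\le\kappa\alpha$. In particular, if each hypothesis has at most one positive critical value, then the family $D_\alpha$ controls the FDR under PRDS if and only if it does so under arbitrary dependence.
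\end{theorem}

Proof. Let $f_i$ equal $1/a_{ij}$ on $(a_{i,j-1},a_{ij}]$ and zero above $a_{in_i}$. This function is non-increasing, with integral at most $\kappa$. For $i\in I_0$ and $R=D(P)$ we have $\ind{i\in R}/t_i(R)\le f_i(P_i)$ almost surely, and $\E f_i(P_i)\le\kappa$ by (\ref{super}). Hence $x_R=\Pr(D(P)=R)/\kappa$ satisfies (\ref{LP}). This proves the first inequality, and the rest follows from Theorems \ref{evalue} and \ref{exact}. \qed

\begin{remark}\rm
For BH, $\kappa=h_m$, and we recover the bound of Benjamini and Yekutieli exactly. A fixed sequence method with constants $\alpha_i$ has $\kappa=1$, however many acceptances it allows. So does any monotone top-down method on a tree or graph that assigns one critical constant to each node. For all these methods PRDS is worth at most the factor $e$, and it is worth nothing when the constants are proportional to $\alpha$.
\end{remark}

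\section{Arbitrary Procedures}

Closed testing and adaptive procedures may use the $p$-values of accepted hypotheses, and they need not be monotone. They can be handled by shrinking the $p$-values at random before testing. Given $\alpha\in(0,1)$, put $\varepsilon=\alpha/m$ and $L=1+\log(1/\varepsilon)$. Let $U$ be uniform on $(0,1)$, and let each of $W_1,\dots,W_m$ have hazard rate
\[
0\ \text{ on }[0,\varepsilon),\qquad1-\frac{\log(1/t)}{L}\ \text{ on }[\varepsilon,1),\qquad1\ \text{ on }[1,\infty).
\]
These variables are independent of each other and of the data. Define
\[
\widetilde P_i=1-\exp\{-\min(UP_i,W_i)\}.
\]
The common multiplier $U$ is the device that Xu and Ramdas (2023) use to improve the Benjamini--Yekutieli procedure.

\begin{theorem}\label{black}
Let $f:[0,1]^m\to[0,1]$ be measurable; for example, $f=\FDP\circ D$ for any procedure $D$. Suppose that $\E f(P^*)\le\alpha$ for every PRDS vector $P^*$ with uniform null marginals. Then every vector $P$ with uniform null marginals, whatever its dependence, satisfies
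\[
\E f(\widetilde P)\le\alpha\{\log(m/\alpha)+4\}.
\]
\end{theorem}

Proof. Put $\xi_i=\max(P_i,\varepsilon)$ for $i\in I_0$ and $\xi_i=P_i$ otherwise. Let $\mu$ be the distribution of $\xi$ divided by $L$. For $i\in I_0$ we have $\E(1/\xi_i)=L$, so Lemma \ref{embed} applies with $\lambda=1/L$. The function $d_i(t)$ equals $1$ on $[0,\varepsilon)$, equals $\log(1/t)/L$ on $[\varepsilon,1)$, and vanishes afterwards. Thus the $W_i$ have the required hazard rates, and (\ref{dom}) gives
\[
\E f\big(g(U\xi\wedge W)\big)\le Le^{1/L}\alpha\le(L+e-1)\alpha.
\]
The vectors $g(U\xi\wedge W)$ and $\widetilde P$ agree unless some null $p$-value is below $\varepsilon$, which has probability at most $\alpha$. Therefore $\E f(\widetilde P)\le(L+e)\alpha$, and $1+e<4$. \qed

\begin{remark}\rm
The transformation depends neither on $D$ nor on $I_0$, and it can be applied to each $p$-value as it arrives. Since $\widetilde P\le P$, a monotone procedure keeps all of its original discoveries.

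For monotone $D$, the randomization can be removed at the cost of a further factor $h_m$. If $D(P)=\emptyset$, reject nothing. Otherwise put $x_i=\E(\ind{i\in D(\widetilde P)}/|D(\widetilde P)|\mid P)$, and reject $R'=\{i:x_i\ge s\}$, where $s$ maximizes $s|R'|$. The members of $D(P)$ have the largest $x_i$, so $R'\supseteq D(P)$. The $k$th largest $x_i$ is at most $s|R'|/k$, and $\sum_ix_i=1$. Hence $s|R'|\ge1/h_m$ and $\FDP(R')\le h_m\sum_{i\in I_0}x_i$. Taking expectations proves the claim.
\end{remark}

\section{Other Dependence Conditions}

A random vector is associated if any two bounded increasing functions of it have nonnegative covariance. It is MTP$_2$ if it has a density $\varphi$, with respect to a $\sigma$-finite product measure, such that $\varphi(x)\varphi(y)\le\varphi(x\vee y)\varphi(x\wedge y)$. These two forms of positive dependence behave quite differently from PRDS.

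\begin{theorem}\label{other}
\begin{itemize}
\item[(i)] For every procedure $D$, the supremum of the FDR over associated vectors satisfying (\ref{super}) is at least $\Fa(D)/e$.
\item[(ii)] There is a constant $c>0$ with the following property. For infinitely many $m$, there is a threshold procedure $D$ for which, under the global null, $\Fa(D)$ is positive and at least $c\,m^{1/4}(\log m)^{-1/2}$ times the supremum of the FDR over MTP$_2$ vectors satisfying (\ref{super}).
\end{itemize}
\end{theorem}

Proof of (i). Given $P$ satisfying (\ref{super}), take a Poisson number, with mean one, of independent copies of $P$. Let $P^*$ be their coordinatewise minimum, or $(1,\dots,1)$ if there are none. The union bound shows that $P^*$ satisfies (\ref{super}). Each coordinate is a decreasing function of the Poisson process, so $P^*$ is associated by the Harris--FKG inequality (Last and Penrose, 2017, Theorem 20.4; see also Resnick, 1987). With probability $1/e$ there is exactly one copy, and then $P^*$ is distributed as $P$.

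Part (ii) is proved in the Appendix. \qed

\begin{remark}\rm
Independence can be worth a factor of order $m$. Lynch et al.\ (2017) showed that the conventional fixed sequence method with constants $\alpha_i=i\alpha/\{1+(i-1)\alpha\}$ controls the FDR under independence. If the first $i-1$ hypotheses are false with $p$-value zero, and the others share one uniform $p$-value, its FDR is $\alpha_i(m-i+1)/m$. This is about $m\alpha/4$ when $i\approx m/2$ and $m\alpha$ is small.
\end{remark}

\section{Concluding Remarks}

We have shown that the logarithmic factor of Benjamini and Yekutieli is a property of the PRDS assumption itself. To first order, no self-contained procedure gains more from this assumption than BH does. For threshold procedures, designing a method under PRDS is the same problem as designing one for arbitrarily dependent $e$-values. The equivalence is exact when the critical values are proportional to the level, and it holds within a factor $e$ otherwise.

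Some questions remain open. Theorem \ref{main}(ii) compares error rates at one configuration of true nulls. If both rates are first maximized over all configurations, we know only that the best FDR constant lies between $h_m$ and $C_m$. We also do not know the best constant in Theorem \ref{evalue}(i), or whether the second logarithm in the deterministic procedure of Section 5 is needed. Finally, Theorem \ref{other}(ii) suggests looking for practical procedures that use MTP$_2$ directly, since any argument that passes through PRDS is subject to our bounds.

\section*{Appendix}

\subsection*{A.1 Proof of Lemma \ref{embed}}

Let $\{(U_k,\xi^k)\}$ be a Poisson process on $(0,1)\times[0,\infty]^m$ with intensity $du\,\mu(d\xi)$, independent of $W$. Define
\[
X=W\wedge\min_kU_k\xi^k,\qquad P^*=g(X),
\]
where an empty minimum is $(\infty,\dots,\infty)$. Keeping only the event that the process has exactly one point gives (\ref{dom}).

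Fix $i\in I_0$. The assumption on $\mu$ gives $\xi_i>0$ almost everywhere and $0\le d_i\le1$. The finite values among the $U_k\xi_i^k$ form a Poisson process on $(0,\infty)$ with intensity $d_i(t)\,dt$. Therefore
\[
\Pr(X_i>t)=\exp\Big(-\int_0^td_i\Big)\exp\Big(-\int_0^t(1-d_i)\Big)=e^{-t},
\]
and $P_i^*$ is uniform.

It remains to prove PRDS. A subscript $-i$ deletes the $i$th coordinate. Put
\[
Z(t)=W_{-i}\wedge\min\{U_k\xi^k_{-i}:\ U_k\xi_i^k>t\}.
\]
This vector is independent of $W_i$ and of the points with $U_k\xi_i^k\le t$. Almost surely, the minimum defining $X_i$ is finite and is attained exactly once, either by $W_i$ or by one Poisson point.

Let $F\ge0$ be measurable. The first case contributes
\[
\int_0^\infty e^{-t}\,(1-d_i(t))\,\E F(t,Z(t))\,dt
\]
to $\E F(X_i,X_{-i})$. For the second case we use the Mecke formula (Last and Penrose, 2017, Theorem 4.1). It states that a Poisson process $\Pi$ with intensity $\nu$ satisfies $\E\sum_{z\in\Pi}\psi(z,\Pi\setminus\{z\})=\int\E\psi(z,\Pi)\,\nu(dz)$ for measurable $\psi\ge0$. The second case thus contributes
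\begin{align*}
&\int_{\{\xi_i<\infty\}}\int_0^1e^{-u\xi_i}\,\E F\big(u\xi_i,\ Z(u\xi_i)\wedge u\xi_{-i}\big)\,du\,\mu(d\xi)\\
&\qquad=\int_0^\infty e^{-t}\int_{\{t<\xi_i<\infty\}}\E F\Big(t,\ Z(t)\wedge\frac{t\,\xi_{-i}}{\xi_i}\Big)\frac{\mu(d\xi)}{\xi_i}\,dt.
\end{align*}

The measure $\xi_i^{-1}\mu(d\xi)$ has mass at most one. Independently of everything else, draw $\eta$ from it, leaving $\eta$ undefined with the remaining probability. Put
\[
Y(t)=\begin{cases}
t\,\eta_{-i}/\eta_i&\text{if $\eta$ is defined and }t<\eta_i,\\
(\infty,\dots,\infty)&\text{otherwise}.
\end{cases}
\]
The first alternative has probability $d_i(t)$. Adding the two contributions, we obtain
\[
\E F(X_i,X_{-i})=\int_0^\infty e^{-t}\,\E F\big(t,\ Z(t)\wedge Y(t)\big)\,dt.
\]
So the distribution of $Z(t)\wedge Y(t)$ is a version of the conditional distribution of $X_{-i}$ given $X_i=t$. For every realization, both $Z(t)$ and $Y(t)$ are non-decreasing in $t$. Hence $\Pr(X\in A\mid X_i=t)$ is non-decreasing for every increasing set $A$. Since $g$ is strictly increasing, $P^*$ is PRDS. \qed

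\subsection*{A.2 Proof of Theorem \ref{main}(ii)}

All hypotheses are true in this proof, so the FDR equals the FWER. Fix an integer $\ell\ge2$; constants in $O(1)$ may depend on it. For a large prime $q$, put
\[
n=q-1,\quad v=\lfloor q/(\log q)^2\rfloor,\quad\sigma=(h_v-1)+\ell(h_q-h_v),\quad\Delta=\lfloor n\sigma\rfloor.
\]
Both $\sigma$ and $h_v$ are asymptotic to $\log q$.

\emph{The procedure.} Arrange $m=(\ell+1)nq$ hypotheses in rows, each a copy of $\mathbb Z_q$. There are $n$ low rows, labelled by the nonzero $a\in\mathbb Z_q$, and $\ell n$ high rows. For $x\in\mathbb Z_q$, the block $B_x$ consists of
\begin{itemize}
\item the positions $ax+j$, for $j=2,\dots,v$, in each low row $a$;
\item the positions $x+j$, for $j=v+1,\dots,q$, in each high row.
\end{itemize}
Call $j$ the rank of the element in $B_x$. An element of a low row has each rank $2,\dots,v$ in exactly one block. An element of a high row has each rank $v+1,\dots,q$ in exactly one block.

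Put $b_i=\Delta$ in the low rows and $b_i=v\Delta$ in the high rows. Let $\tau_i(R)$ be the maximum of $\min(|R|,b_i)$ and of all numbers $j\Delta$ such that $i$ has rank $j$ in a block contained in $R$. This is non-decreasing in $R$. For small $\delta>0$, let $D$ be the threshold procedure with critical values $\delta\tau_i(R)$.

\emph{The error rate under PRDS.} We claim that, for large $q$,
\begin{equation}\label{mass}
\sum_{i\in R}1/\tau_i(R)\ge1\qquad\text{for every nonempty }R.
\end{equation}
Let $k$ be the number of blocks contained in $R$. If $k=0$, then $\tau_i(R)\le|R|$ and (\ref{mass}) follows. If $k=1$, the elements of that block contribute $n\sigma/\Delta\ge1$.

Distinct blocks $B_x$ and $B_y$ meet in the low row $a$ only if $a(x-y)\in\{\pm1,\dots,\pm v\}$ modulo $q$. This happens in at most $2v$ rows. Put $k_0=\lceil2\sigma\rceil$, so that $2vk_0\le n/4$ for large $q$. In any family of at most $k_0$ blocks, each block is then disjoint from the others in at least $3n/4$ low rows.

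If $2\le k\le k_0$, these rows contribute at least
\[
2\cdot\frac{3n}{4}\cdot\frac{h_v-1}{\Delta}\ge\frac{3(h_v-1)}{2\sigma}\ge1.
\]
If $k>k_0$, then $R$ contains at least $k_0(3n/4)(v-1)$ elements of low rows, each with $\tau_i(R)\le v\Delta$. These contribute at least $\frac32(1-1/v)\ge1$. This proves (\ref{mass}). Theorem \ref{evalue}(ii), with $w_0=0$ and $w_i=\delta$, now gives $\Fp(D)\le\delta m$.

\emph{The error rate under arbitrary dependence.} Treat the low rows as one group and the high rows as another. For either group, write $M$ for its number of elements and $b$ for its value of $b_i$. For large $q$ we have $b\le M$. Use the following disjoint events, and set every unspecified $p$-value to $1$.
\begin{itemize}
\item For each group and each $r=1,\dots,b$: with probability $\delta M/r$, a uniformly chosen $r$-subset of the group receives the $p$-value $\delta r$.
\item For each $x\in\mathbb Z_q$: with probability $\delta\Delta$, each element of $B_x$ receives the $p$-value $\delta j\Delta$, where $j$ is its rank.
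\end{itemize}
For small $\delta$ these probabilities sum to less than one. Each $P_i$ has mass $\delta$ at each of $\delta,2\delta,\dots,b_i\delta$. It has mass $\delta\Delta$ at each of the following multiples of $\delta\Delta$, up to its largest rank, and the remaining mass at $1$. So (\ref{super}) holds.

Each of the events produces a nonempty self-consistent set. Hence
\begin{align*}
\Fa(D)&\ge\delta\big(nq\,h_\Delta+\ell nq\,h_{v\Delta}+q\Delta\big)\\
&=\delta nq\big\{\log\Delta+\ell\log(v\Delta)+\log v+\ell\log(q/v)+O(1)\big\}\\
&=\delta nq\big\{\log(v\Delta)+\ell\log(q\Delta)+O(1)\big\}.
\end{align*}
Here $v\Delta\sim q^2/\log q$ and $q\Delta\sim q^2\log q$, while $\log m=2\log q+O(1)$. It follows that
\[
\frac{\Fa(D)}{\delta m}\ge\log m+\frac{\ell-1}{\ell+1}\log\log m-O(1).
\]

For a general large number of hypotheses, Bertrand's postulate provides a prime $q$ for which the construction uses at least a fixed fraction of them. We never reject the others, which changes only the $O(1)$ term. Choosing $\ell$ with $2/(\ell+1)<\varepsilon$ completes the proof. \qed

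\subsection*{A.3 Proof of Theorem \ref{other}(ii)}

Identify the hypotheses with the $m=q^2+q+1$ points of a projective plane of prime order $q$. There are $m$ lines. Each line has $n=q+1$ points, each point lies on $n$ lines, and two distinct lines meet in one point. Fix $0<t\le n/m$, and let $D$ reject the union of the lines on which all $p$-values are at most $t$. This is the threshold procedure with $t_i(R)=t$ if $R$ contains a line through $i$, and $t_i(R)=0$ otherwise.

With probability $mt/n$, give the $p$-value $t$ to the points of a uniformly chosen line, and set all other $p$-values to $1$. This satisfies (\ref{super}), so $\Fa(D)\ge mt/n\ge qt$.

Now let $P$ be MTP$_2$. Put $J=\{i:P_i\le t\}$, and let $N$ be the number of lines contained in $J$. Write the FDR as $\Pr(N\ge1)=\gamma t$, where we may assume $\gamma>0$. Put $z=e^{-\gamma/m}$ and $\Psi(B)=\E(z^{|J|}\ind{B\subseteq J})$.

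The four functions theorem (Karlin and Rinott, 1980, Theorem 2.1) states that nonnegative functions with $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ satisfy $\int f_1\int f_2\le\int f_3\int f_4$ under a product measure. Since $J(x\wedge y)=J(x)\cup J(y)$ and $J(x\vee y)=J(x)\cap J(y)$, it gives
\[
\Psi(B)\Psi(B')\le\Psi(B\cap B')\Psi(B\cup B').
\]
Any two lines have a common point, so $\Psi(B\cap B')\le t$ for lines $B$ and $B'$. Let $a=\E(z^{|J|}N)$. Summing over ordered pairs of lines yields
\begin{equation}\label{second}
a^2\le t\,\E\big(z^{|J|}N^2\big).
\end{equation}
Also $\E(|J|\mid N\ge1)\le m/\gamma$, so Jensen's inequality gives $a\ge\gamma t/e$.

Let $r=\lceil\sqrt{n\log m}\rceil\le n$. If $\gamma<4m\log m/(rn)$, then $\gamma\le4r$, because $m\le n^2$. Otherwise $z^{rn/2}\le m^{-2}$. Any $r$ lines cover at least $rn-\binom r2\ge rn/2$ points, so in this case $z^{|J|}N^2\le1$ on $\{N\ge r\}$. Then (\ref{second}) gives
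\[
a^2\le t(ra+\gamma t)\le t(r+e)a,
\]
and hence $\gamma\le e(r+e)$. In both cases $\gamma=O(\sqrt{q\log q})$. Comparing this with $\Fa(D)\ge qt$ proves the result. \qed

\section*{References}
\begin{small}
\begin{description}
\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} 57, 289--300.
\item Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\item Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2, 963--992.
\item Chen, Y., Liu, P., Tan, K. S. and Wang, R. (2023). Trade-off between validity and efficiency of merging $p$-values under arbitrary dependence. \emph{Statist. Sinica} 33. arXiv:2007.12366.
\item de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.} 12, 1194--1204.
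\item Dombry, C. and Eyi-Minko, F. (2013). Regular conditional distributions of continuous max-infinitely divisible random fields. \emph{Electron. J. Probab.} 18. arXiv:1109.6492.
\item Garralda Guillem, A. I. (2000). Structure de d\'ependance des lois de valeurs extr\^emes bivari\'ees. \emph{C. R. Acad. Sci. Paris} 330, 593--596.
\item Goeman, J. (2026). A uniform improvement of the Benjamini--Hochberg procedure via $e$-closure. arXiv:2606.01854.
\item Grandhi, A., Guo, W., Loh, J. M. and Sarkar, S. (2026). False discovery rate control in ordered sequential testing: rejection-count and fallback procedures. arXiv:2611.20490.
\item Guo, W. and Rao, M. B. (2008). On control of the false discovery rate under no assumption of dependency. \emph{J. Statist. Plann. Inference} 138, 3176--3188.
\item Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical J.} 25, 423--430.
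\item Javanmard, A. and Montanari, A. (2015). On online control of false discovery rate. arXiv:1502.06197.
\item Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. \emph{J. Multivariate Anal.} 10, 467--498.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Li, G. and Zhang, X. (2025). A note on $e$-values and multiple testing. \emph{Biometrika} 112.
\item Lynch, G., Guo, W., Sarkar, S. K. and Finner, H. (2017). The control of the false discovery rate in fixed sequence multiple testing. \emph{Electron. J. Stat.} 11, 4649--4673. arXiv:1611.03146.
\item Ramdas, A. (2026). Anchored multiple testing: a transparent use of $e$-closure to improve FDR procedures. arXiv:2610.11279.
\item Ramdas, A., Barber, R. F., Wainwright, M. J. and Jordan, M. I. (2019a). A unified treatment of multiple testing with prior knowledge using the $p$-filter. \emph{Ann. Statist.} 47, 2790--2821.
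\item Ramdas, A., Chen, J., Wainwright, M. J. and Jordan, M. I. (2019b). A sequential algorithm for false discovery rate control on directed acyclic graphs. \emph{Biometrika} 106, 69--86.
\item Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.
\item Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika} 107, 791--808.
\item Wang, R. and Ramdas, A. (2022). False discovery rate control with $e$-values. \emph{J. Roy. Statist. Soc. B} 84, 822--852.
\item Xu, Z. and Ramdas, A. (2023). More powerful multiple testing under dependence via randomization. arXiv:2305.11126.
\item Xu, Z. and Ramdas, A. (2024). Online multiple testing with $e$-values. \emph{Proceedings of AISTATS}.
\item Xu, Z., Solari, A., Fischer, L., de Heide, R., Ramdas, A. and Goeman, J. (2025). Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517.
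\item Zrnic, T., Ramdas, A. and Jordan, M. I. (2021). Asynchronous online testing of multiple hypotheses. \emph{J. Mach. Learn. Res.} 22.
\end{description}
\end{small}

\end{document}
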